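\documentclass[10pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\La}{\Lambda^{\alpha}}
\DeclareMathOperator{\sign}{sign}

\numberwithin{equation}{section}

\title{A barrier proof of singularity formation for the fractional\\ Euler-Alignment system in 1D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorems of Arnaiz and Castro on finite time singularities for the 1D
Euler-Alignment system with influence function $k_\alpha|x|^{-1-\alpha}$ and a point of vacuum. The proof compares
the primitive of the density with one explicit function. It treats all $0<\alpha<2$, the real line and the circle
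at once, and it needs no monotonicity or size condition on the data.
\end{abstract}

\section{Introduction}

We consider a density $u\geq 0$ and a velocity $v$ that evolve by the fractional Euler-Alignment system
\begin{align}\label{EA}
\pa_t u+(uv)_x=0,\qquad
\pa_t v+vv_x=k_\alpha\int_\R\frac{v(y)-v(x)}{|x-y|^{1+\alpha}}\,u(y)\,dy,
\end{align}
a hydrodynamic form of the Cucker-Smale flocking model \cite{CS,HT}. Here $0<\alpha<2$, and $k_\alpha>0$ is the
constant for which the operator
\begin{align}\label{Lambda}
\La f(x)=k_\alpha\int_0^\infty\frac{2f(x)-f(x+h)-f(x-h)}{h^{1+\alpha}}\,dh
\end{align}
has symbol $|\xi|^\alpha$.

Smooth periodic solutions with positive density exist for all time, by the work of T. Do, A. Kiselev, L. Ryzhik and
C. Tan \cite{DKRT} and of R. Shvydkoy and E. Tadmor \cite{ST1,ST3}. These authors use the fact that
$G=v_x-\La u$ solves $\pa_tG+(vG)_x=0$. Taking $G=0$ leads to the single equation
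\begin{align}\label{eq}
\pa_t u+(uv)_x=0,\qquad v=\Lambda^{\alpha-1}Hu,\qquad u(\cdot,0)=u_0,
\end{align}
where $H$ is the Hilbert transform, with $H\pa_x=\Lambda$. A singularity of \eqref{eq} is thus a singularity of
\eqref{EA}. For certain data with vacuum, C. Tan \cite{T} proved that the $C^1$ norm of the solution of \eqref{eq}
cannot stay bounded for all time. V. Arnaiz and \'A. Castro \cite{AC} then proved that regularity is lost in finite
time. Our purpose is to give a simpler proof of their result.

We work on the real line $\R$ or on the circle $\T$, and we regard functions on $\T$ as periodic functions on
$\R$. The hypotheses on the data are:
\begin{enumerate}
\item[H1] $u_0\geq0$, $u_0\not\equiv 0$, and $u_0$ is compactly supported (real line) or periodic (circle).
\item[H2] $u_0(0)=0$.
\item[H3] $u_0$ is even.
\end{enumerate}

We write $C^{\alpha^+}$ for $C^\gamma$ with some $\gamma>\alpha$, and $\|\cdot\|_{C^1}$ for the Lipschitz norm. A
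\emph{solution} on $[0,T)$ is a function that belongs to $C([0,T'];C^{\alpha^+})$ for every $T'<T$ and satisfies
\eqref{eq} in the sense of distributions. This includes the solutions in the theorems of \cite{AC}. On the circle,
$v$ is the primitive of $\La u$ with mean zero. On the real line,
\begin{align}\label{vline}
v(x)=\frac{k_\alpha}{\alpha}\int_0^\infty\frac{u(x-h)-u(x+h)}{h^\alpha}\,dh,
\end{align}
and if $\alpha\leq1$ we also require $u\in C([0,T);L^1)$, so that this integral converges. In every case $v$ and
$v_x=\La u$ are continuous and bounded on $\R\times[0,T']$.

We prove two theorems.

\begin{thm}\label{thmmain}
For each $0<\alpha<2$ there is a constant $C_\alpha$ with the following property. Let $u_0$ satisfy H1, H2 and H3,
take $R>0$ with $m=\int_0^Ru_0\,dx>0$, and set $T_*=C_\alpha R^{1+\alpha}/m$. If $u$ is a solution of \eqref{eq} on
$[0,T)$, then $T\leq T_*$. Moreover, for each $\frac\alpha2<\theta\leq1$ there is $c>0$ such that
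\begin{align}\label{rate}
\|u(\cdot,t)\|_{C^\theta}\geq \frac{c}{(T_*-t)^{\frac{2\theta}{\alpha}-1}},\qquad 0\leq t<T.
\end{align}
\end{thm}

\begin{thm}\label{thmlimit}
Let $u_0$ satisfy H1, H2 and H3, and assume one of the following:
\begin{enumerate}
\item[(a)] $1<\alpha<2$, $u_0\in C^{\alpha^+}(\R)$ or $u_0\in C^{\alpha^+}(\T)$, and $\gamma>\alpha$;
\item[(b)] $0<\alpha<1$, $u_0\in C^1(\T)$, and $\gamma=1$.
\end{enumerate}
Then \eqref{eq} has a unique maximal solution, its time of existence $T$ is finite, and
\begin{align*}
\lim_{t\to T^-}\|u(\cdot,t)\|_{C^\gamma}=\infty.
\end{align*}
\end{thm}

Theorem \ref{thmmain} is proved in section \ref{barrier}, after the preliminaries of section \ref{mass}. Theorem
\ref{thmlimit} is deduced from it in section \ref{limit}.

In the numbering of the arXiv version of \cite{AC}, Theorem 1.1 there is case (a) on the real line, where
$u_0\not\equiv0$ is tacit. Theorem 1.2 there is case (b) with two further hypotheses: $u_0$ is nondecreasing on
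$[0,\pi]$, and $\int_0^\infty x^{-1-\alpha}u_0\,dx$ is large. Both proofs suppose that the solution is global and
reach a contradiction through a Riccati inequality for $\int_0^\infty x^{-1-\alpha}u\,dx$. That inequality comes
from the Mellin transform method of A. C\'ordoba, D. C\'ordoba and M. A. Fontelos \cite{CCF}, with a separate study
of a singular multiplier in each range of $\alpha$.

Sections \ref{mass} and \ref{barrier} replace all of that argument, and they rely on no result from the literature.
Section \ref{limit} has no counterpart in \cite{AC}. It supplies the continuation principle, left implicit there,
which turns a finite time of existence into the divergence of a norm.

\section{The equation for the mass}\label{mass}

For $\alpha=1$, singularities of \eqref{eq} were found by D. Chae, A. C\'ordoba, D. C\'ordoba and M. A. Fontelos
\cite{CCCF} and by \'A. Castro and D. C\'ordoba \cite{CC}, by means of identities special to the Hilbert transform.
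We use instead that \eqref{eq} is the 1D case of the nonlocal porous medium equation of L. Caffarelli and
J. L. V\'azquez \cite{CV}, and that the primitive of $u$ obeys a comparison principle.

The equation for the primitive and its comparison principle are due to P. Biler, G. Karch and R. Monneau
\cite{BKM}. D. Stan, F. del Teso and J. L. V\'azquez \cite{STV} used lower barriers for the primitive to prove
infinite speed of propagation in related models. For the classical porous medium equation, the link between the
initial mass and the waiting time goes back to J. L. V\'azquez \cite{V}. The mass near the vacuum point is also the
quantity followed in \cite{T}. Finally, L. Silvestre and V. Vicol \cite{SV} showed that a barrier can replace the
Mellin transform for the transport equation of \cite{CCF}. What we add is the barrier \eqref{bar} below, which
closes the vacuum in finite time.

Let $u$ be a solution whose datum satisfies H1. Equation \eqref{eq} says that the continuous form $u\,dx-uv\,dt$ is
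closed. So there is a $C^1$ function $M(x,t)$ with
\begin{align*}
M_x=u,\qquad \pa_tM=-uv,\qquad M(0,0)=0.
\end{align*}
Let $X(a,t)$ be the flow of $v$, which is a $C^1$ diffeomorphism in $a$ with $X_a>0$. Since $\pa_tM+vM_x=0$, we
have $M(X(a,t),t)=M(a,0)$, and differentiating in $a$ gives
\begin{align}\label{flow}
u(X(a,t),t)\,X_a(a,t)=u_0(a).
\end{align}
Hence $u\geq0$ and $M$ is nondecreasing in $x$. On the real line, $u$ vanishes outside a fixed compact set for
$t\leq T'<T$, and there $M(x,t)=M(x,0)$. On the circle, $M$ is a periodic function plus $x$ times the mean of
$u_0$. In both cases the integral \eqref{Lambda} converges for $f=M$, and $H\pa_x=\Lambda$ gives $v=\La M$.
Therefore
\begin{align}\label{eqM}
\pa_tM+M_x\,\La M=0.
\end{align}

\begin{lemma}\label{unique}
Under H1, equation \eqref{eq} has at most one solution on $[0,T)$. If H2 and H3 also hold, then $M(\cdot,t)$ is odd
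and $u(0,t)=0$ for all $t<T$.
\end{lemma}

\begin{proof}
Let $u$ and $\tilde u$ be two solutions and let $D=M-\tilde M$. On $\R\times[0,T']$ the function $D$ is periodic or
compactly supported, and it vanishes at $t=0$. If $D$ is positive somewhere, then $e^{-t}D$ attains a positive
maximum at a point with $t>0$. At that point $\pa_tD>0$, $u=\tilde u$ and $\La D\geq0$. But then \eqref{eqM} gives
$\pa_tD=-u\La D\leq0$, a contradiction. Thus $D\leq0$, and $D=0$ by symmetry.

If $u_0$ is even, then $u(-x,t)$ is a solution with the same datum, so $u$ is even and $v(0,t)=0$. It follows that
$M(0,t)=0$, so $M$ is odd. Also $X(0,t)=0$, so $u(0,t)=0$ by \eqref{flow} and H2.
\end{proof}

\section{The barrier for $0<\alpha<2$}\label{barrier}

This section contains the proof of theorem \ref{thmmain}. We need three facts about $\La$. Two of them are the
formulas
\begin{align}\label{formulas}
\La\sin x=\sin x,\qquad
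\La\sign(x)=k_\alpha\int_x^\infty\frac{2\,dh}{h^{1+\alpha}}=\frac{\kappa}{x^\alpha}\quad (x>0),
\end{align}
where $\kappa=2k_\alpha/\alpha$. The third is the well-known maximum principle for odd functions, of which a
periodic version is used in \cite{T}.

\begin{lemma}\label{odd}
Let $f$ be odd, with $f\geq0$ on $(0,\infty)$. If $f(x)=0$ at a point $x>0$ where \eqref{Lambda} converges, then
$\La f(x)\leq0$.
\end{lemma}

\begin{proof}
Since $|x-y|\leq x+y$ for $y>0$, we have for every $L>x$
\begin{align*}
\int_0^L\frac{f(x+h)+f(x-h)}{h^{1+\alpha}}\,dh
=\int_0^{L+x}\frac{f(y)}{|x-y|^{1+\alpha}}\,dy-\int_0^{L-x}\frac{f(y)}{(x+y)^{1+\alpha}}\,dy\geq0.
\end{align*}
Now let $L\to\infty$.
\end{proof}

Put $b=1+\frac2\alpha$ and fix $\eta=\eta(\alpha)>0$ so small that
\begin{align}\label{eta}
\pi b\eta\leq1\qquad\text{and}\qquad \frac{\kappa}{2(\pi b\eta)^{\alpha}}>b.
\end{align}
For $0\leq t<\frac12$ define
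\begin{align*}
p(t)=\tfrac12-t,\qquad r(t)=\eta\,p(t)^{2/\alpha},\qquad\text{so that}\qquad (pr)'=-br.
\end{align*}
Near the origin, the barrier in the next lemma is the mass of a density of height about $p$ with a hole of radius
about $r$.

\begin{lemma}\label{mainlemma}
Let $u$ be a solution on $[0,T)$ whose datum satisfies H1, H2, H3 and $M(r(0),0)\geq\frac12$. Then
\begin{align}\label{bar}
M(x,t)>p(t)\big(\sin x-r(t)\big)\qquad\text{for } x\geq0,\quad 0\leq t<\min\{T,\tfrac12\}.
\end{align}
\end{lemma}

\begin{proof}
Since $M$ is nondecreasing in $x$, the inequality at $x=\frac\pi2$ implies it for all $x\geq\frac\pi2$. It holds at
$x=0$ because $M(0,t)=0$. It holds at $t=0$ because the right side is negative for $x\leq r(0)$, and is less than
$\frac12\leq M$ for $x\geq r(0)$.

So if \eqref{bar} fails, there is a first time $t>0$ at which equality holds at some $x\in(0,\frac\pi2]$. At that
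time the odd function
\begin{align*}
W(y,t)=M(y,t)-p\sin y+pr\sign y
\end{align*}
is nonnegative for $y>0$ and vanishes at $y=x$. Thus $W_y=0$ and $\pa_tW\leq0$ at $(x,t)$, and $\La W\leq0$ there
by lemma \ref{odd}. By \eqref{formulas}, these three statements read
\begin{align*}
M_x=p\cos x,\qquad \pa_tM+\sin x\leq br,\qquad \La M\leq p\sin x-\frac{\kappa pr}{x^\alpha}.
\end{align*}
We insert them in \eqref{eqM} and use $0\leq p^2\cos x\leq\frac12$ to obtain
\begin{align}\label{key}
\frac12\sin x+\frac{\kappa p^2r\cos x}{x^\alpha}\leq br.
\end{align}
Both terms on the left are nonnegative. The first one gives
\begin{align*}
x\leq\frac\pi2\sin x\leq\pi br=\pi b\eta\,p^{2/\alpha}\leq1.
\end{align*}
Hence $\cos x\geq\frac12$ and $x^\alpha\leq(\pi b\eta)^\alpha p^2$. By \eqref{eta}, the second term in \eqref{key}
is then larger than $br$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmmain}]
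If $u$ is a solution, so is $\mu u(\lambda x,\mu\lambda^\alpha t)$ for all $\lambda,\mu>0$. This changes the
period, whose value has played no role. The choice $\lambda=R/r(0)$, $\mu=\lambda/(2m)$ makes $M(r(0),0)=\frac12$.
The new time $\frac12$ corresponds to the original time $\mu\lambda^\alpha/2$, which is $T_*$ if we set
$C_\alpha=\frac14r(0)^{-1-\alpha}$. We may therefore assume that lemma \ref{mainlemma} applies and that
$T_*=\frac12$.

Let $t<\min\{T,\frac12\}$ and take $x=\pi r\leq1$ in \eqref{bar}. Since $\sin(\pi r)\geq2r$, we get
\begin{align*}
\int_0^{\pi r}u(y,t)\,dy>pr.
\end{align*}
So $u(y,t)>p/\pi$ for some $y\in(0,\pi r)$, while $u(0,t)=0$. Consequently
\begin{align*}
\|u(\cdot,t)\|_{C^\theta}\geq\frac{p}{\pi(\pi r)^\theta}=c\,\big(\tfrac12-t\big)^{1-\frac{2\theta}\alpha}.
\end{align*}
For $\theta=\min\{1,\alpha\}>\frac\alpha2$, the left side is bounded on compact subsets of $[0,T)$ and the right
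side diverges as $t\to\frac12$. Hence $T\leq\frac12$, and \eqref{rate} holds for all $t<T$.
\end{proof}

\begin{rem}
On the circle H3 can be dropped if we take $R$ to be half the period and $m=\frac12\int_\T u_0\,dx$. Indeed, the
functions $M^z(x,t)=\frac12\big(M(z+x,t)-M(z-x,t)\big)$ are odd and nondecreasing in $x$ and periodic in $z$. After
rescaling, $M^z(r(0),0)=\frac12$ for every $z$. Consider the first contact of any of them with the barrier. There
$\pa_zM^z=0$, that is, $u(z+x,t)=u(z-x,t)$, so $M^z$ satisfies \eqref{eqM} at that point. The proof of lemma
\ref{mainlemma} uses the equation nowhere else, so \eqref{bar} holds for every $M^z$. We conclude as above with
$z=X(0,t)$, where $u$ vanishes by \eqref{flow}.
\end{rem}

\section{The norm at the maximal time}\label{limit}

It remains to deduce theorem \ref{thmlimit}. Local well-posedness with vacuum is known in $L^1\cap H^s$, $s>\frac72$,
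by the work of Y.-P. Choi and I.-J. Jeong \cite{CJ}, but we need a time of existence that depends only on the
$C^\gamma$ norm. To construct approximate solutions we quote one result: \emph{if $u_0$ is smooth, periodic and
positive, then \eqref{eq} has a global smooth positive solution.} This is the case $G=0$ of \cite{DKRT} for
$0<\alpha<1$ and of \cite{ST1} for $1\leq\alpha<2$; see also \cite[Section 1]{T}. The estimate below combines the
two-point method of A. Kiselev, F. Nazarov and A. Volberg \cite{KNV} with a form of Glaeser's inequality for
nonnegative functions.

\begin{lemma}\label{local}
Let $u_0$ satisfy H1 and $\|u_0\|_{C^\gamma}<\infty$. Assume that $1<\alpha<\gamma<2$, or that
$0<\alpha<\gamma=1$ and $u_0$ is periodic. Then \eqref{eq} has a solution for $0\leq t<c/\|u_0\|_{C^\gamma}$, where
$c=c(\alpha,\gamma)>0$.
\end{lemma}

\begin{proof}
First let $u$ be a smooth positive periodic solution. The constants $c$, $C$ below depend only on $\alpha$ and
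$\gamma$, and not on the period. Put $w=u_x$ and $N=\|u\|_{C^\gamma}$. Then $|v_x|=|\La u|\leq CN$ and
\begin{align}\label{eqw}
\pa_tu+vu_x=-u\La u,\qquad \pa_tw+vw_x=-u\La w-2w\La u.
\end{align}
By the first equation, $\|u\|_{L^\infty}$ does not increase. Let $K=\|w\|_{L^\infty}$ if $\gamma=1$, and otherwise
let $K$ be the H\"older seminorm of $w$ of order $\sigma=\gamma-1$. Then $K$ is locally Lipschitz in time, and $N$
is comparable to $\|u\|_{L^\infty}+K$. We claim that
\begin{align}\label{claim}
K'\leq CN^2\qquad\text{for almost every } t.
\end{align}
For $\gamma=1$ this follows by evaluating \eqref{eqw} at a point where $|w|$ is largest.

For $\gamma>1$, take $x\neq y$ with $w(x)-w(y)=Kd^\sigma$, where $d=|x-y|$. Put $A=\La w(x)$, $B=-\La w(y)$ and
$\delta(h)=2d^\sigma-(d+h)^\sigma-|d-h|^\sigma$. We look at the numerators in \eqref{Lambda}. Comparing $w(x\pm h)$
with $w(y)$, and $w(y\pm h)$ with $w(x)$, shows that those of $A$ and $B$ are each at least $K\delta(h)$. That of
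$A+B$ is nonnegative, as we see by comparing $w(x\pm h)$ with $w(y\pm h)$. It is also at least $K\delta(2h)$, as we
see by comparing $w(x\pm h)$ with $w(y\mp h)$. Since $\delta>0$ on $(0,d]$ by concavity, integration in $h$ gives
\begin{align}\label{AB}
\min\{A,B\}\geq-CKd^{\sigma-\alpha},\qquad A+B\geq cKd^{\sigma-\alpha}.
\end{align}
The numerators of $\La u(x)$ and $\La u(y)$ differ by at most $CKh\min\{h,d\}^\sigma$, so
\begin{align}\label{holder}
|\La u(x)-\La u(y)|\leq CKd^{\gamma-\alpha}.
\end{align}
Let $z\in\{x,y\}$ be the point where $u$ is smaller. We differentiate $(w(x)-w(y))/|x-y|^\sigma$ along the flow.
At times when $K$ is differentiable, \eqref{eqw}, \eqref{AB} and \eqref{holder} give
\begin{align}\label{Kprime}
K'\leq CNK+Kd^{-\alpha}\Big(C|u(x)-u(y)|+Cd|w(z)|-c\,u(z)\Big).
\end{align}
Next we use $|u(z+h)-u(z)-hw(z)|\leq K|h|^\gamma$, first with $|h|=d$, and then with $|h|=d/\ep$ together with
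$u\geq0$. This gives
\begin{align*}
|u(x)-u(y)|\leq d|w(z)|+Kd^\gamma,\qquad d|w(z)|\leq\ep u(z)+\ep^{-\sigma}Kd^\gamma.
\end{align*}
For a small fixed $\ep$, the bracket in \eqref{Kprime} is therefore at most $CKd^\gamma$. Since
$0<\gamma-\alpha<\sigma$, we have $Kd^{\gamma-\alpha}\leq K+Kd^\sigma\leq K+2\|w\|_{L^\infty}\leq CN$. This proves
\eqref{claim}, and hence $N(t)\leq CN(0)$ for $t\leq c/N(0)$.

Now approximate $u_0$ locally uniformly by smooth positive periodic functions of $C^\gamma$ norm at most
$2\|u_0\|_{C^\gamma}$. To do so, mollify, add a small constant and, on the real line, periodize with a period
tending to infinity. For $t\leq c/\|u_0\|_{C^\gamma}$ the corresponding solutions are uniformly bounded in
$C^\gamma$. Their velocities are uniformly bounded too: for $\alpha>1$ by \eqref{vline}, which then also holds for
periodic functions, and for $\alpha<1$ because the period is fixed. By \eqref{eqw}, so are their time derivatives.
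A subsequence thus converges locally uniformly. The velocities converge pointwise, by dominated convergence in
\eqref{vline} or \eqref{Lambda}, so the limit satisfies \eqref{eq}. It is bounded in $C^\gamma$ and Lipschitz in
time with values in $L^\infty$, hence continuous with values in $C^{\gamma'}$ for $\alpha<\gamma'<\gamma$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmlimit}]
Lemmas \ref{local} and \ref{unique} give a unique maximal solution, and $T<\infty$ by theorem \ref{thmmain}. We may
assume $\gamma<2$. Suppose that $\|u(\cdot,t_j)\|_{C^\gamma}$ stays bounded along a sequence $t_j\to T^-$. By
\eqref{flow}, each $u(\cdot,t_j)$ satisfies H1. For large $j$, lemma \ref{local} gives a solution that starts from
$u(\cdot,t_j)$ at time $t_j$ and exists beyond $T$. By lemma \ref{unique} it extends $u$, which contradicts the
maximality of $T$.
\end{proof}

\end{document}
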